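# The Value of Heterogeneous Privacy Budgets for Arbitrary Tasks: Central and Local Exchange Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform receives independent samples from users who demand different levels of differential privacy. We ask how many copies of one population it needs to replace another, whatever it wants to learn. In the central setting we determine this exchange rate up to a universal constant, for pure and approximate privacy and with public users allowed. It depends only on the curve $K(t)=\sum_i\min\{e^{\varepsilon_i}-1,t\}$. In the sequentially interactive local setting, with $\varepsilon_i\le 1$, we show that only $\sum_i\varepsilon_i^2$ matters, up to one logarithmic factor. These results answer the question of whether the small gain from personalization known for mean estimation extends to other tasks. In the local setting it does. In the central setting it does not: if budgets span a range $R$, offering only $k$ privacy levels costs a factor $\Theta(R^{1/(2k)})$ in users in the worst case.

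## 1. Introduction

People differ in how much privacy they want. A platform that respects these differences holds a vector of privacy budgets $(\varepsilon_1,\dots,\varepsilon_n)$, which we call a *profile*. It often has to recruit users, and decide which privacy options to offer, before it knows what it will do with the data.

The value of a profile has so far been studied one task at a time. For the mean of a bounded variable, Fallah, Makhdoumi, Malekian, and Ozdaglar (2022) found two different answers. In the local setting the error is determined by $\sum_i\varepsilon_i^2$. In the central setting their lower bound splits the users in two. Users with large budgets are charged according to their *number*, and the others according to the *sum of their budgets*.

Cyffers and Ziani (2026) then showed that, for the mean, full personalization gains little over a single well-chosen privacy threshold. They note that no comparable theory exists for harder tasks, and they use the mean as a proxy for those tasks. They also ask whether their conclusions are special to pure privacy. This leaves a basic question open: what is a profile worth for a general task, and is the mean a faithful proxy?

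We answer this question by comparing profiles over all tasks at once. Our first result is that the splitting argument of Fallah et al. is complete in the central setting. The possible splits are summarized by one concave curve $K$. If the curve of one profile lies above that of another, then three copies of the first can reproduce the output distribution of every algorithm that is private for the second. If it lies far below at even one point, it loses on some task.

Our second result concerns the local setting. A profile with $\sum_i\varepsilon_i^2=V\ge2$ can simulate $\Omega(V)$ users of budget one, and it can be simulated by $O(V\log V)$ of them. Even for equal budgets, this turns the familiar "effective sample size" $n\varepsilon^2$ into a theorem about every sequentially interactive protocol. We do not know whether the logarithm is necessary.

Our third result is the worst-case value of personalization. In the local setting, one threshold is within logarithmic factors of full personalization for every task. In the central setting, the loss from using $k$ levels is $\Theta(R^{1/(2k)})$, even if the levels are tuned to the task.

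On the technical side, the central converse needs tasks for which a prescribed split is tight. We build them from polynomial secret sharing. The local result needs to replace many weak users, who may all receive different and adaptively chosen questions, by a few strong ones. We do this by sampling whole blocks of the transcript at once, using an exact rejection step that queries only $O(1)$ users per block on average.

### 1.1 Related Literature

Heterogeneous budgets were introduced by Alaggan, Gambs, and Kermarrec (2015) and by Jorgensen, Yu, and Cormode (2015). Chaudhuri and Courtade (2023) and Chaudhuri, Miagkov, and Courtade (2025) sharpened the central bound for bounded means. Dong and Ge (2026) treat Gaussian means. These papers give rates for particular tasks, whereas we compare profiles for all tasks, in the spirit of Blackwell (1953).

The algorithmic step in our central result is known. It is amplification by subsampling (Kasiviswanathan et al. 2011, Balle et al. 2018), which Jorgensen et al. already use for personalization. What we add is that this step, suitably arranged, explains every task-independent relation between profiles up to a constant. It is also known that public and private data together can beat either alone (Alon et al. 2019, Bie et al. 2022). We determine the worst-case gain for every number of levels. The curve $K$ is the $K$-functional of interpolation theory, and comparing such curves is weak supermajorization (Marshall et al. 2011). Our two separating tasks borrow from Shamir (1979) and from the guessing game of Steinke, Nasr, and Jagielski (2023).

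In the local setting, $n\varepsilon^2$ appears in the information inequalities of Duchi, Jordan, and Wainwright (2013). Those inequalities give lower bounds, not simulations. The equivalence with statistical queries (Kasiviswanathan et al. 2011) is a general simulation, but it loses polynomial factors. The closest result we know is by Joseph, Mao, and Roth (2020), who build on Braverman and Mao (2015). They obtain the $1/\varepsilon^2$ law, with no logarithm, for problems in which each user holds one of two inputs. We allow arbitrary data distributions and unequal budgets.

Rejection sampling of local messages is used by Bassily and Smith (2015). Our Poisson acceptance test follows Beskos and Roberts (2005), and our truncation resembles the individual filters of Feldman and Zrnic (2021). Lemma A3 is a linear Bernoulli factory (Nacu and Peres 2005), adapted to coins of unequal strength.

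Section 2 presents the model. Sections 3 and 4 treat the central and local settings. Section 5 compares the value of personalization in the two. Section 6 concludes, and the appendix contains all proofs.

## 2. Privacy profiles and the platform's task

User $i$ holds a record $X_i\in\mathcal X$. The records are independent draws from an unknown distribution $P$, and the privacy levels are public.

### 2.1 Central and local privacy

Fix $\delta\in[0,1]$, with the convention $1/0=\infty$. In the central setting we measure a level $\varepsilon_i\in(0,\infty]$ by the *budget*
$$u_i=\min\{e^{\varepsilon_i}-1,\ 1/\delta\},$$
and we identify the profile with $u=(u_1,\dots,u_n)$.

**Definition 1 (Central privacy).** An algorithm $A$ on $\mathcal X^n$ is *$u$-private* if, for every $i$ with $u_i<\infty$, all datasets $x,x'$ that differ only in record $i$, and every event $W$,
$$\mathbb P(A(x)\in W)-\mathbb P(A(x')\in W)\le u_i\big(\mathbb P(A(x')\in W)+\delta\big).$$

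For $\delta=0$ this is pure heterogeneous differential privacy. In general, user $i$ receives $(\varepsilon_i,\delta(e^{\varepsilon_i}-1))$-differential privacy. A user with budget $1/\delta$ imposes no constraint and is called *public*. No constant in this paper depends on $\delta$.

**Definition 2 (Local privacy).** In an *$\varepsilon$-local protocol*, the platform approaches users $1,\dots,n$ once each, in order. Using its own coins and the earlier messages, it chooses a channel $\mathcal C_i$ with $\mathcal C_i(y\mid x)\le e^{\varepsilon_i}\mathcal C_i(y\mid x')$ for all $x,x',y$. User $i$ then sends $y_i\sim\mathcal C_i(\cdot\mid X_i)$. The output is a function of the messages and the platform's coins.

In the local setting we take $\varepsilon_i\in(0,1]$, and we take the record and message spaces to be countable. A *unit user* has $\varepsilon_i=1$.

### 2.2 Tasks and exchange rates

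A *task* $T$ consists of a family $\mathcal P$ of distributions, an output space, and a bounded score $s(P,o)$. Its value under $u$ is
$$\mathrm{Val}_T(u)=\sup_{A\ u\text{-private}}\ \inf_{P\in\mathcal P}\ \mathbb E\, s\big(P,A(X_1,\dots,X_n)\big).$$
This covers testing, estimation, and learning. We write $r\cdot u$ for the profile with $r$ distinct users in place of each user of $u$, each with that user's budget.

**Definition 3 (Exchange rate and simulation).** The *exchange rate* $\rho(v\mid u)$ is the least $r$ such that $\mathrm{Val}_T(r\cdot u)\ge\mathrm{Val}_T(v)$ for every task $T$. A profile *simulates* another *within $\beta$* if every algorithm allowed for the second has a counterpart allowed for the first whose output law is within total variation distance $\beta$ of the original, for every $P$. The simulation is *exact* if $\beta=0$.

## 3. Comparing profiles in the central privacy setting

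### 3.1 Characterization of the exchange rate

For $t>0$, define
$$K_u(t)=\sum_{i=1}^n\min\{u_i,t\}=\min_{H\subseteq[n]}\Big(t|H|+\sum_{i\notin H}u_i\Big).$$
The second expression is the split of Fallah et al.: the users in $H$ are counted, and the remaining budgets are summed.

**Theorem 1.** *Let $u,v$ be profiles and let $\kappa=\sup_{t>0}K_v(t)/K_u(t)$.*

*(a) If $\kappa<\infty$, then $3\lceil\kappa\rceil\cdot u$ simulates $v$ exactly.*

*(b) If $r<\kappa/1536$, there is a task $T$ with finite record and output spaces such that $\mathrm{Val}_T(r\cdot u)<\mathrm{Val}_T(v)$.*

*Consequently $\kappa/1536\le\rho(v\mid u)\le3\lceil\kappa\rceil$.*

Part (a) rests on the fact that a group of users can act as a single user whose budget is the sum of theirs.

**Lemma 1 (Merging).** *Suppose $G_1,\dots,G_m$ are disjoint groups of users of $u$, and $\sum_{i\in G_j}u_i\ge v_j$ for each $j$. Then $u$ simulates $v=(v_1,\dots,v_m)$ exactly.*

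We show that such groups exist in three copies of $u$ whenever $K_u\ge K_v$.

For part (b) with $t\le1$, we ask the platform to test whether the informative records lie on a polynomial of low degree. The degree is chosen so that the users with budgets above $t$ are too few to reveal anything. The other users are limited by the sum of their budgets. For $t>1$ we use a label-guessing task instead.

Theorem 1 also explains why the mean is a poor proxy. For $\delta=0$ and $\varepsilon_i\le1$, the bound of Fallah et al. is of order $\min\{\alpha^2,1\}$, where $\alpha K_u(\alpha)=1$. It therefore reads the curve at one point. General tasks read all of it.

### 3.2 Reduction to equal budgets and public data

Most existing results concern equal budgets, possibly together with public users. The next corollary transfers them to arbitrary profiles.

**Corollary 1.** *Let $u$ have $n$ users, let $0<t\le1/\delta$ be finite, and put $K=K_u(t)$. Let $u^-$ consist of $\lfloor K/(2t)\rfloor$ users with budget $t$. Let $u^+$ consist of $3\lfloor K/t\rfloor$ public users and $3n$ users with budget $K/n$. Then, for every task,*
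$$\mathrm{Val}_T(u^-)\le\mathrm{Val}_T(u)\le\mathrm{Val}_T(u^+).$$

Thus any algorithm for equal budgets gives an algorithm for $u$. Any lower bound for private learning with public data gives a lower bound for $u$.

## 4. Comparing profiles in the local privacy setting

In the local setting, one number replaces the curve.

**Theorem 2.** *There is a universal constant $C$ with the following property. Let $\varepsilon\in(0,1]^n$, $V=\sum_i\varepsilon_i^2$, and $0<\beta\le1/2$.*

*(a) If $V\ge C(m+\log(1/\beta))$, then $\varepsilon$ simulates $m$ unit users within $\beta$.*

*(b) If $m\ge C(V+1)\log((V+2)/\beta)$, then $m$ unit users simulate $\varepsilon$ within $\beta$.*

The logarithm in (b) involves neither $n$, nor the smallest budget, nor the record space. No coarser summary than $V$ can work, since the error of mean estimation is already of order $\min\{1/V,1\}$ (Fallah et al. 2022).

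For part (a), we construct from weak answers a bounded and exactly unbiased estimate of any bounded query. We then use it for rejection sampling.

Part (b) is the harder direction, because the weak users may all be asked different questions. The platform first invents the messages of a whole block of users, without consulting anyone. The leading term of the log-likelihood of these messages is the expectation of a *single* function of the record. After a small truncation, this function is bounded, so unit users can be asked about it. The higher-order terms have small total size and are handled by Poisson sampling.

The case of equal budgets follows immediately.

**Corollary 2.** *Fix a task with scores in $[0,1]$. Let $n(\varepsilon,p)$ be the least number of users at a common level $\varepsilon\le1$ for which some local protocol has expected score at least $p$ under every $P\in\mathcal P$. With $V=\varepsilon^2n(\varepsilon,p)$,*
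$$n(\varepsilon,p-\beta)=O\!\left(\frac{n(1,p)+\log(1/\beta)}{\varepsilon^2}\right),\qquad n(1,p-\beta)=O\!\left((V+1)\log\frac{V+2}{\beta}\right).$$

## 5. The value of personalization: central versus local

Suppose the platform runs an algorithm with only $k$ distinct privacy levels. It may lower budgets, drop users, or merge users as in Lemma 1. None of these operations increases $K$. We therefore call $v$ a *$k$-level restriction* of $u$ if $v$ takes at most $k$ values and $K_v\le K_u$.

**Theorem 3.** *Let $R\ge1$ and $k\ge1$, in the central setting.*

*(a) Suppose the budgets of $u$ are finite and $\max_iu_i/\min_iu_i\le R$. By lowering budgets and dropping users, one can obtain a $k$-level restriction $v$ with $\rho(u\mid v)\le3\lceil2R^{1/(2k)}\rceil$.*

*(b) There are a profile $u$ with budgets in $[1/R,1]$ and a single task $T$ such that $\mathrm{Val}_T(u)\ge1/400$, while*
$$\mathrm{Val}_T(r\cdot v)\le65\,r\,R^{-1/(2k)}$$
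*for every $k$-level restriction $v$ of $u$ and every $r\ge1$.*

In (b), the restriction may be chosen with full knowledge of the task. So one threshold can lose a factor of order $\sqrt R$, and $\Theta(\log R)$ levels are necessary and sufficient for a constant loss. The local setting behaves differently.

**Corollary 3.** *Let $\varepsilon\in(0,1]^n$ with $V\ge1$, and let $0<\beta\le1/2$. There is a threshold $\theta$ with the following property. Drop the users with $\varepsilon_i<\theta$ and give the others level $\theta$. Then $O(\log(2n)\log((V+2)/\beta))$ copies of the resulting population simulate $\varepsilon$ within $2\beta$ in the local setting.*

### 5.1 An illustrative example

Fallah et al. consider about $n-\sqrt n$ users at level $1/\sqrt n$ and $\sqrt n$ users at level one. They observe that, for the mean, the second group can be moved to level $1/\sqrt n$ without changing the rate. The curve of this profile is within a constant factor of $n\min\{t,1/\sqrt n\}$. By Theorem 1, their observation holds for every task, up to a constant factor in the number of users.

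Now take $\delta=0$, with $R$ users of budget $1$ and $R^{3/2}$ users of budget $1/R$. Either group alone estimates a mean with squared error $O(1/R)$. The lower bound of Fallah et al. shows that the two groups together do no better. Yet this is the profile used in Theorem 3(b) for $k=1$. On the task constructed there, every one-level restriction must be replicated $\Omega(\sqrt R)$ times to match it.

## 6. Conclusion and discussion

Across all tasks, the value of a central profile is determined by the curve $K$, up to a constant factor in the number of users. The value of a local profile is determined by $\sum_i\varepsilon_i^2$, up to a logarithmic factor. The scope of these statements is as follows.

- **Sampling.** The records are identically distributed and unrelated to the budgets. Our simulations use this to substitute one user for another.
- **Particular tasks.** Theorem 1 compares profiles. It does not identify the best algorithm for a given task. The separating tasks are designed for the purpose, and a specific applied task may gain less from personalization.
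- **Privacy notions.** In Definition 1 the additive term is proportional to the budget, which is the form preserved by subsampling. We do not treat concentrated privacy.
- **The local logarithm.** It enters through the truncation in Theorem 2(b), and removing it remains open. Our local simulations are sequentially interactive, and we do not treat protocols that return to the same user.

## Appendix. Proofs

### Proof of Lemma 1

If a group contains a user of infinite budget, keep only that user. Independently for each $j$, select one member of $G_j$ with probability proportional to her budget. Place her record in slot $j$ of the $v$-private algorithm $A$. The selected records are independent draws from $P$, so the output law is correct.

Fix $i\in G_j$, datasets $x,x'$ that differ in record $i$, and an event $W$. If $G_j=\{i\}$, privacy follows from $u_i\ge v_j$. Otherwise let $p=u_i/\sum_{l\in G_j}u_l$, and condition on the selections in the other groups.

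Let $a$ and $a'$ be the probabilities of $W$ when slot $j$ holds $x_i$ and $x_i'$, respectively. Let $b$ be its probability given that another member of $G_j$ is selected. Privacy of $A$ gives
$$a-a'\le v_j(a'+\delta),\qquad a-b\le v_j(b+\delta).$$
Use the first inequality if $a'\le b$ and the second otherwise. In both cases $a-a'\le v_j(\min\{a',b\}+\delta)$. Since $pv_j\le u_i$,
$$p(a-a')\le u_i\big(pa'+(1-p)b+\delta\big).$$
This is the inequality in Definition 1. It is linear in the probabilities, so it survives averaging over the other selections. $\blacksquare$

### Proof of Theorem 1

**Part (a).** Replacing $u$ by $\lceil\kappa\rceil\cdot u$, we may assume $K_u\ge K_v$. Sort both profiles in nonincreasing order and pad $u$ with zeros. We form the groups of Lemma 1 from three copies of $u$.

If $u_j\ge v_j$, let $G_j$ consist of user $j$ of the first copy. Call the other indices *hard*.

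For a hard index $j$, the budget $v_j$ is finite. Otherwise, for large $t$, we would have $K_v(t)\ge jt>(j-1)t+\sum_{i\ge j}u_i\ge K_u(t)$. Taking $t=v_j$ gives
$$(j-1)v_j+\sum_{l\ge j}v_l=K_v(v_j)\le K_u(v_j)\le(j-1)v_j+\sum_{i\ge j}u_i.$$
Hence $\sum_{l\ge j}v_l\le\sum_{i\ge j}u_i$.

Process the hard indices from largest to smallest. For index $j$, add unused users of index at least $j$ from the second and third copies until their total budget reaches $v_j$. Each has budget at most $u_j<v_j$, so the total stays below $2v_j$. There are enough such users, because the budget available when $j$ is processed is at least
$$2\sum_{i\ge j}u_i-2\sum_{l>j}v_l\ge2v_j.$$
Lemma 1 now proves (a).

**Part (b).** We use two lemmas. In both, $v$ has $m$ users and $u$ has $n$ users.

**Lemma A1.** *Let $0<t\le1$ and $\mu=\min\{1,K_v(t)\}$. For every sufficiently large prime $q$ there is a task $T$, depending only on $v,t,q$, with output $o\in\{\pm1\}$ and scores in $\{\pm1\}$, such that the following hold.*

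*(i) $\mathrm{Val}_T(v)\ge\mu/384-o(1)$ as $q\to\infty$. This is achieved by an algorithm whose output probabilities change by a factor of at most $1+\min\{v_i,t\}/5$ when record $i$ changes.*

*(ii) If $\mu=1$ or $K_u(t)\le\mu/4$, then $\mathrm{Val}_T(u)\le4\mu K_u(t)/K_v(t)+n^2/q$.*

**Lemma A2.** *Let $1\le t\le1/\delta$ be finite. For every integer $M\ge m^2$ there is a finite task $T$ with*
$$\mathrm{Val}_T(v)\ge\Big(1-\frac{m^2}{M}\Big)\frac{K_v(t)}{24t},\qquad \mathrm{Val}_T(u)\le\frac{2K_u(t)}t+\frac{n^2}M.$$

If $r<\kappa/1536$, then $K_v(t)>1536\,K_{r\cdot u}(t)$ for some $t>0$. For $\delta>0$ both curves are constant beyond $1/\delta$, so we may take $t\le1/\delta$. If $t\le1$, apply Lemma A1 to $v$ and $r\cdot u$ with $q$ large. If $t>1$, apply Lemma A2 with $M$ large. In both cases $\mathrm{Val}_T(r\cdot u)<\mathrm{Val}_T(v)$. $\blacksquare$

### Proof of Lemma A1

Put $\gamma=\mu/K_v(t)$ and $d=\lfloor\mu/(4t)\rfloor$. Records lie in $\{\bot\}\cup\mathbb F_q^2$. A record equals $\bot$ with probability $1-\gamma$, and otherwise it is called *active*.

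Under the null distribution, an active record is uniform on $\mathbb F_q^2$. For each polynomial $f$ of degree less than $d$, there is an alternative under which an active record is $(z,f(z))$ with $z$ uniform. When $d=0$, the only such polynomial is zero. The score is $-o$ under the null and $o$ under every alternative.

**(i)** Let $w_i=\min\{v_i,t\}$ and define
$$D(x)=\min\Big\{1,\ \min_{f}\sum_{i:\ x_i\text{ active and not on the graph of }f}w_i\Big\}.$$
Changing record $i$ changes $D$ by at most $w_i$. Let $\theta$ be half the null expectation of $D$. Output $-1$ with probability $\frac12+\frac{D(x)-\theta}{12}$, and output $1$ otherwise.

Both output probabilities are at least $5/12$, so they change by a factor of at most $1+w_i/5$. In particular, the algorithm is $v$-private. Since $D=0$ under every alternative, the expected score is $\theta/6$ under every distribution of the task.

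It remains to bound $\theta$. Under the null, with probability $1-o(1)$, no polynomial of degree less than $d$ fits $d+1$ of the active records. On that event,
$$D\ge\min\{1,S-dt\}\ge\min\{1,S-\mu/4\},\qquad\text{where } S=\sum_{i\text{ active}}w_i.$$
If $\gamma=1$, then $S=\mu$. Otherwise $\mu=1$, $\mathbb ES=1$, and $\mathbb ES^2\le1+t\le2$. The Paley–Zygmund inequality then gives $\mathbb P(S\ge1/2)\ge1/8$. In both cases $2\theta\ge\mu/32-o(1)$, which proves (i).

**(ii)** Let $A$ be $u$-private, and draw $f$ uniformly for the alternative. The worst-case score of $A$ is at most the difference between the probabilities of $o=1$ under this mixture and under the null.

Let $H=\{i:u_i>t\}$. Replace the records outside $H$ by $\bot$, one at a time. Replacing an active record $i$ changes any output probability by at most $(1+\delta)u_i\le2u_i$. Over the two hypotheses, the replacements therefore change the difference by at most $4\gamma\sum_{i\notin H}u_i$.

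Suppose that at most $d$ users in $H$ are active and that their first coordinates are distinct. Their second coordinates are then independent and uniform under both hypotheses. So the two modified datasets are within total variation distance
$$\mathbb P\big(\mathrm{Bin}(|H|,\gamma)>d\big)+n^2/q.$$
If $\mu=1$, Markov's inequality bounds the first term by $\gamma|H|/(d+1)\le4\gamma t|H|$. If $K_u(t)\le\mu/4$, then $|H|\le\mu/(4t)$, so $|H|\le d$ and the first term is zero. Altogether, the score is at most
$$4\gamma\Big(t|H|+\sum_{i\notin H}u_i\Big)+\frac{n^2}q=4\gamma K_u(t)+\frac{n^2}q.\qquad\blacksquare$$

### Proof of Lemma A2

Let $L=\lceil t\rceil+1$, so that $2\le L\le3t$. For $\sigma\in[L]^M$, a record from $P_\sigma$ is $(z,\sigma_z)$, where the *cell* $z$ is uniform on $[M]$. The output is $\hat\sigma\in[L]^M$, and the score is $\sum_z(\mathbf 1\{\hat\sigma_z=\sigma_z\}-1/L)$.

For the upper bound, draw $\sigma$ uniformly and condition on the users' cells. An empty cell contributes zero in expectation. The expected number of cells with two or more users is at most $n^2/M$, and each contributes at most one.

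Suppose cell $z$ contains only user $i$. For each label $s$, compare the dataset in which her label is $s$ with the one in which it is $1$. Averaging Definition 1 over $s$ shows that the cell contributes at most $u_i(1/L+\delta)\le2u_i/t$. It also contributes at most one, hence at most $2\min\{u_i,t\}/t$. Summing over cells gives the upper bound.

For the lower bound, let $w_i=\min\{v_i,t\}/3$. Draw the coordinates of $\hat\sigma$ independently, with
$$\mathbb P(\hat\sigma_z=s)\ \propto\ 1+\sum_{i:\ x_i=(z,s)}w_i.$$
Inserting record $i$ multiplies any output probability by a factor in $[(1+w_i/L)^{-1},\,1+w_i]$. Replacing it therefore changes the probability by a factor of at most $(1+w_i)(1+w_i/L)\le1+3w_i\le1+v_i$. So the algorithm is $v$-private.

Under $P_\sigma$, a cell containing total weight $w$ contributes $\frac{(L-1)w}{L(L+w)}\ge0$ in expectation. With probability at least $1-m^2/M$, all users occupy different cells. The cell of user $i$ then contributes at least $3w_i/(8L)\ge\min\{v_i,t\}/(24t)$. $\blacksquare$

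### Proof of Corollary 1

Truncate all budgets at $t$ and greedily form groups with total budget in $[t,2t)$. Less than $t$ is left over, so at least $\lfloor K/(2t)\rfloor$ groups are formed. Lemma 1 gives the first inequality.

At most $\lfloor K/t\rfloor$ budgets exceed $t$, and the others sum to at most $K$. Hence, for every $s>0$,
$$K_u(s)\le\lfloor K/t\rfloor\min\{s,1/\delta\}+\min\{ns,K\}.$$
The right side is the curve of $\lfloor K/t\rfloor$ public users together with $n$ users of budget $K/n$. Theorem 1(a) gives the second inequality. $\blacksquare$

### Proof of Theorem 2

We condition on the platform's coins in the protocol being simulated. For a function $g$ of the record, write $g(P)=\mathbb E_Pg(X)$.

We use the following consequence of Markov's inequality. If $J_1,J_2,\dots\ge0$ satisfy $\mathbb E[e^{\lambda J_l}\mid\text{past}]\le C_1$, then
$$\mathbb P\Big(\sum_{l\le N}J_l>\frac{N\log C_1+\log(1/\beta)}{\lambda}\Big)\le\beta.\tag{A1}$$
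In particular, (A1) applies to waiting times for trials whose success probability is bounded below by a constant.

**Lemma A3.** *Let $a_1,a_2,\dots\in(0,1]$ be known, with $\sum_ia_i^2=\infty$. Let $B_1,B_2,\dots$ be independent signs with $\mathbb EB_i=a_ig$, where $g\in[-1,1]$ is unknown. There is a procedure that reads $B_1,\dots,B_N$ and returns $Z\in[-2,2]$ such that*
$$\mathbb EZ=g,\qquad\mathbb P(N>l)\le4\exp\Big(-\frac1{400}\sum_{i\le l}a_i^2\Big).$$

**Part (a).** A user at level $\varepsilon_i$ can answer a query $g:\mathcal X\to[-1,1]$ with a sign of mean $a_ig(X_i)$, where $a_i=\tanh(\varepsilon_i/2)\ge\varepsilon_i/3$. This channel is private because $(1+a_i)/(1-a_i)=e^{\varepsilon_i}$. For the analysis, append infinitely many fictitious unit users. The real protocol aborts if it needs one of them.

Let $\mathcal C$ be the channel of the next unit user to be simulated. Put $\nu(y)=\inf_x\mathcal C(y\mid x)$. Then $\mathcal C(y\mid x)=\nu(y)(2+g_y(x))$ for some $g_y$ with $|g_y|\le1$, because $\nu(y)\le\mathcal C(y\mid x)\le e\,\nu(y)$.

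Propose $y$ with probability proportional to $\nu(y)$. Apply Lemma A3 to the query $g_y$, using fresh users, and accept with probability $(2+Z)/4$. Repeat until a proposal is accepted. Given $y$ and the past, the acceptance probability is $(2+g_y(P))/4\ge1/4$. So the accepted message has exactly the law $\mathbb E_P\,\mathcal C(\cdot\mid X)$.

By (A1), simulating $m$ users takes $O(m+\log(1/\beta))$ calls to Lemma A3, except with probability $\beta/2$. The amount $\sum a_i^2$ consumed by one call exceeds $s+1$ with conditional probability at most $4e^{-s/400}$. By (A1) again, these calls consume a total of $O(m+\log(1/\beta))$, except with probability $\beta/2$. The real users supply at least $V/9$, so for large $C$ the protocol aborts with probability at most $\beta$.

**Part (b).** Let $u_i=e^{\varepsilon_i}-1$ and $U=\sum_iu_i^2\le4V$. Define $\eta$ by
$$\frac1\eta=32\log\frac{16(U+1)}{\beta^2}.$$
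Then $\eta<1/100$.

Each user with $u_i^2>\eta$ is replaced directly by one unit user. There are at most $U/\eta$ of them. Divide each maximal run of the remaining users greedily into consecutive blocks with $\sum u_i^2\le\eta$. Two adjacent blocks in a run have total above $\eta$, so there are at most $3U/\eta+1$ blocks. Every user in a block has $u_i<1/10$.

*Step 1: a truncated process.* Fix a record $x_0$. For a user $i$ in a block, and given the earlier messages, put
$$\mathcal C_i^0=\mathcal C_i(\cdot\mid x_0),\qquad g_i(x,y)=\frac{\mathcal C_i(y\mid x)}{\mathcal C_i^0(y)}-1.$$
Then $|g_i|\le u_i$, and $g_i(x,\cdot)$ has mean zero under $\mathcal C_i^0$ for each $x$. In the true protocol, $y_i$ has law $\mathcal C_i^0(y)(1+g_i(P,y))$.

At the start of each block, set $S(x)=0$ for all $x$. At step $i$, let $F_i=\{x:|S(x)|>1/2\}$ and define
$$\tilde g_i(x,y)=g_i(x,y)\,\mathbf 1\{x\notin F_i\}.$$
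After $y_i$ is drawn, add $\tilde g_i(x,y_i)$ to $S(x)$. Thus $|S(x)|\le1$ at all times. In the *truncated process*, $y_i$ has law $\mathcal C_i^0(y)(1+\tilde g_i(P,y))$. This is a probability distribution because $F_i$ is determined by the earlier messages. Users outside the blocks are unchanged.

Fix $x$. Under the truncated process, the increment of $S(x)$ at step $i$ lies in $[-u_i,u_i]$. Its conditional mean is $\sum_y\mathcal C_i^0(y)\tilde g_i(x,y)\tilde g_i(P,y)$, which is at most $u_i^2$ in absolute value. The total drift in a block is therefore at most $\eta\le1/4$. The maximal Azuma–Hoeffding inequality gives
$$\mathbb P(x\in F_i)\le2e^{-1/(32\eta)}=\frac{\beta^2}{8(U+1)}.$$

Next, $|\tilde g_i(P,y)-g_i(P,y)|\le u_iP(F_i)$. So the $\chi^2$-divergence of the truncated step from the true step is at most $u_i^2P(F_i)^2/(1-u_i)\le2u_i^2P(F_i)$. The Kullback–Leibler divergence is at most the $\chi^2$-divergence. By the chain rule, the divergence of the truncated transcript from the true one is at most
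$$2U\cdot\frac{\beta^2}{8(U+1)}\le\frac{\beta^2}4.$$
By Pinsker's inequality, the two transcripts are within total variation distance $\beta/2$.

*Step 2: exact sampling of a truncated block.* The platform proposes the messages of the block by drawing each $y_i$ from $\mathcal C_i^0$ in turn. This involves no user. Let $S$ be the resulting function at the end of the block, and put $z_i=\tilde g_i(P,y_i)$. Then $\sum_iz_i=S(P)$. The ratio of the truncated law to the proposal law is
$$\mathcal L=\prod_i(1+z_i)=\exp\Big(S(P)+\sum_i\sum_{\ell\ge2}\frac{(-1)^{\ell+1}z_i^\ell}{\ell}\Big).$$

A unit user can answer a query $h:\mathcal X\to[-1,1]$ with a sign of mean $h(X)/3$, since the likelihood ratio is at most $2<e$. For a random sign $\xi$ and $c>0$, a *$(\xi,c)$-test* draws $\mathrm{Poisson}(2c)$ independent copies of $\xi$ and passes if all equal $1$. It passes with probability $\exp(-c+c\,\mathbb E\xi)$. Run the following tests independently, always with fresh unit users.

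1. One test with $c=3$, where $\xi$ is an answer to the query $S$. Here $c\,\mathbb E\xi=S(P)$.
2. For each $i$ in the block and each $\ell\ge2$, one test with $c=c_{i\ell}=(3u_i)^\ell/\ell$. Here $\xi$ is $(-1)^{\ell+1}$ times the product of $\ell$ answers to the query $\tilde g_i(\cdot,y_i)/u_i$. Then $c\,\mathbb E\xi=(-1)^{\ell+1}z_i^\ell/\ell$.

For $0\le x\le1/2$ we have $\sum_{\ell\ge2}x^\ell/\ell\le x^2$. Hence $\sum_{i,\ell}c_{i\ell}\le9\eta\le1$, and almost surely only finitely many users are queried.

Accept the proposal if all tests pass. This happens with probability $e^{-c_*}\mathcal L$, where $c_*=3+\sum_{i,\ell}c_{i\ell}\le4$ does not depend on the proposal. Repeat until a proposal is accepted. The accepted block has exactly the truncated law. Each trial succeeds with probability $e^{-c_*}\ge e^{-4}$, because $\mathcal L$ has mean one under the proposal.

*Step 3: the number of unit users.* The number $J$ of users queried in one trial is a weighted sum of independent Poisson variables. It satisfies
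$$\log\mathbb E\,(3/2)^J=3+\sum_{i,\ell}2c_{i\ell}\big((3/2)^\ell-1\big)\le3+2\sum_i(4.5\,u_i)^2\le4.$$
Apply (A1) to the number of trials and then to the number of users, each time with failure probability $\beta/4$. Except with probability $\beta/2$, the total number of unit users is
$$O\big(U/\eta+1+\log(1/\beta)\big)=O\big((V+1)\log((V+2)/\beta)\big).$$
Abort if this allowance is exceeded. Together with Step 1, the total error is at most $\beta$. $\blacksquare$

### Proof of Lemma A3

Start with $Z=0$ and $W=1$. Maintain
$$D^\pm=2\mp Z-\tfrac32W,\qquad D=\min\{D^+,D^-\},\qquad\Phi=\frac1{D^+}+\frac1{D^-}.$$
At step $i$, put $w=\min\{W,a_i^2D/50\}$, add $wB_i/a_i$ to $Z$, and subtract $w$ from $W$. Stop when $W=0$.

The increments of $D^\pm$ are $\Delta^\pm=\mp wB_i/a_i+\frac32w$. Conditionally on the past, they satisfy
$$\Delta^\pm\ge-\frac{D^\pm}2,\qquad\mathbb E\Delta^\pm\ge\frac w2,\qquad(\Delta^\pm)^2\le\Big(\frac{5w}{2a_i}\Big)^2\le\frac{wD^\pm}8.$$
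The first inequality keeps $D^\pm$ positive, so $|Z|<2$ throughout.

For $b>0$ and $\Delta\ge-b/2$, we have $\frac1{b+\Delta}\le\frac1b-\frac\Delta{b^2}+\frac{2\Delta^2}{b^3}$. So the expected increment of $1/D^\pm$ is at most $-w/(4(D^\pm)^2)$.

Whether step $i$ is the last is known before $B_i$ is read. If it is not the last, then $w=a_i^2D/50$, and the expected increment of $\Phi$ is at most $-a_i^2/(200D)\le-a_i^2\Phi/400$. Initially $\Phi=4$, and $\Phi\ge1$ always because $D^++D^-\le4$. Therefore
$$\mathbb P(N>l)\le\mathbb E\big[\Phi_l\mathbf 1\{N>l\}\big]\le4\prod_{i\le l}\Big(1-\frac{a_i^2}{400}\Big).$$
In particular, $N$ is finite almost surely. Finally, $Z-g(1-W)$ is a bounded martingale that starts at zero. Hence $\mathbb EZ=g$ at termination. $\blacksquare$

### Proof of Theorem 3

Put $\Lambda=R^{1/k}$.

**Part (a).** Divide the users into $k$ classes, each with budgets in an interval of the form $[a,\Lambda a]$. Consider a class with $N$ users and average budget $b$. Its curve is at most $N\min\{t,b\}$. We compare two ways of using one level for this class.

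Lowering all its budgets to $a$ retains at least a fraction $a/b$ of its curve at every $t$.

Alternatively, keep the users with budget at least $b/2$ and lower their budgets to $b/2$. These users hold at least half of the total budget, so there are at least $Nb/(2\Lambda a)$ of them. This retains at least a fraction $b/(4\Lambda a)$ of the curve.

The product of the two fractions is $1/(4\Lambda)$, so one of them is at least $1/(2\sqrt\Lambda)$. Choosing the better option in each class gives $K_u\le2\sqrt\Lambda\,K_v$. Now apply Theorem 1(a).

**Part (b).** For $j=0,\dots,k$, let $u$ contain $N_j=\lceil R\,t_j^{-1/2}\rceil$ users with budget $t_j=\Lambda^{j-k}$. Then $K_u(t_j)\ge R\sqrt{t_j}\ge1$. Let $T_j$ be the task of Lemma A1 for the profile $u$ and the point $t_j$. For each of these tasks, $\mu=1$.

Form $T$ by taking disjoint copies of their record spaces, with a common $\bot$, and the union of their distributions. The output is a vector $(o_0,\dots,o_k)$. A distribution from $T_j$ is scored on $o_j$.

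To solve $T$ under $u$, run the algorithms of Lemma A1(i) independently. The $j$th algorithm treats records from the other tasks as $\bot$. Changing record $i$ affects at most two of the algorithms, and $(1+u_i/5)^2\le1+u_i$ for $u_i\le1$. So the combined algorithm is $u$-private, and $\mathrm{Val}_T(u)\ge1/400$ for large $q$.

Since scores are at most one, the claimed upper bound is trivial unless $\Lambda\ge4$ and $r\le\sqrt\Lambda$. Assume both. Summing geometric series with ratio $\Lambda^{-1/2}\le1/2$, and using $N_j\le2R\,t_j^{-1/2}$, gives
$$K_u\big(t_j/\sqrt\Lambda\big)\le8R\sqrt{t_j/\Lambda},\qquad K_u\big(t_j\sqrt\Lambda\big)\le8R\sqrt{t_j}.$$

Let $v$ be a $k$-level restriction of $u$. The $k+1$ intervals $(t_j/\sqrt\Lambda,\ t_j\sqrt\Lambda)$ are disjoint, so one of them contains no budget of $v$. For that $j$, each budget $b$ of $v$ satisfies
$$\min\{b,t_j\}\le\min\{b,t_j/\sqrt\Lambda\}+\Lambda^{-1/2}\min\{b,t_j\sqrt\Lambda\}.$$
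Summing over the users of $v$ and using $K_v\le K_u$ yields
$$K_v(t_j)\le16\,\Lambda^{-1/2}R\sqrt{t_j}\le16\,\Lambda^{-1/2}K_u(t_j).$$

Letting $t\downarrow0$ in $K_v(t)\le K_u(t)$ shows that $v$ has at most as many users as $u$, say $n$. An algorithm for $T$ gives one for $T_j$. By Lemma A1(ii),
$$\mathrm{Val}_T(r\cdot v)\le64\,r\,\Lambda^{-1/2}+\Lambda n^2/q.$$
Taking $q\ge\Lambda^{3/2}n^2$ completes the proof. $\blacksquare$

### Proof of Corollary 3

Write the levels in decreasing order as $\varepsilon_{(1)}\ge\dots\ge\varepsilon_{(n)}$. Choose $j$ to maximize $j\varepsilon_{(j)}^2$, call the maximum $V'$, and let $\theta=\varepsilon_{(j)}$. Since $\varepsilon_{(l)}^2\le V'/l$ for every $l$, we have $V\le V'(1+\log n)$. The thresholded population has a sum of squared levels of at least $V'$.

By Theorem 2(b), $m=O(V\log((V+2)/\beta))$ unit users simulate $\varepsilon$ within $\beta$. By Theorem 2(a), $r$ copies of the thresholded population simulate these unit users within $\beta$ once $rV'\ge C(m+\log(1/\beta))$. This holds for some $r=O(\log(2n)\log((V+2)/\beta))$, and the two errors add. $\blacksquare$
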